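\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ord}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

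\title{Optimal Convergence Rates in the Adiabatic Theorem\\ without a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the worst-case error in the adiabatic theorem without a gap condition, for an arbitrary bound on the spectral weight that the derivative of the eigenprojection carries near the eigenvalue. If the weight within distance $\lambda$ is of order $\lambda^\alpha$, the optimal rate is $\eps^{\min\{\alpha/4,1\}}$ for general eigenvalues and $\eps^{\min\{\alpha/3,1\}}$ for ground states, with an extra factor $|\log\eps|^{1/2}$ at $\alpha=4$ and $\alpha=3$, respectively. This improves the estimates of \cite{Teu01,Sch18} for all ground states and for all $\alpha\ge2$, and proves that they are sharp for general eigenvalues when $\alpha<2$. It also shows that the exponent $\alpha/(2+\alpha)$ stated in \cite{AvrElg99} for H\"older continuous spectral measures does not hold.
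\end{abstract}

\section{Introduction}

Let $H(s)$, $s\in[0,1]$, be a smooth family of self-adjoint operators on a Hilbert space $\mathcal H$, and let $P(s)$ be a smooth family of eigenprojections. Subtracting the eigenvalue only changes a phase, so we assume that $H(s)P(s)=0$. The adiabatic theorem says that a solution of
\begin{equation}\label{eqSchr}
\ii\eps\phi'(s)=H(s)\phi(s)
\end{equation}
which starts in the range of $P(0)$ stays close to the range of $P(s)$ as $\eps\to0$. If the eigenvalue is isolated, the error is $\Ord(\eps)$, see \cite{Kat50}.

Avron and Elgart \cite{AvrElg99} and Bornemann \cite{Bor98} showed that no gap is needed for the convergence itself. The main case of interest is a ground state at the threshold of the continuous spectrum, as for an atom coupled to a massless field. The convergence can then be arbitrarily slow, and a rate requires information on the spectrum near the eigenvalue, such as
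\begin{equation}\label{eqHoelder}
\|\one_{[-\lambda,\lambda]}(H(s))P'(s)P(s)\|^2\le C\lambda^\alpha\quad\text{for all}\quad\lambda>0,\;s\in[0,1].
\end{equation}

For $\alpha$-H\"older continuous spectral measures, the rate $\eps^{\alpha/(2+\alpha)}$ is stated in \cite[Corollary~1]{AvrElg99}. However, the quantity estimated in that proof is the square of the norm which enters the error, so that the argument gives $\eps^{\alpha/(4+\alpha)}$. The method of Teufel \cite{Teu01}, extended to non-self-adjoint generators by Schmid \cite{Sch18}, gives an error of order $\eta(\sqrt\eps)$, where $\eta(\delta)\ge\delta$ is a bound for $\|\delta(H-\ii\delta)^{-1}P'P\|$. Under \eqref{eqHoelder} with $\alpha<2$, this is $\eps^{\alpha/4}$. The bound is never better than $\sqrt\eps$, and it is the same for ground states as for embedded eigenvalues. Better rates have been obtained in particular models \cite{AvrElg98,KelTeu12}, but we know of neither a better general estimate nor a matching lower bound. The dependence of the error on a small positive gap is a related but different question, see \cite{ElgHag12} and, for ground states, \cite{Cun26}.

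Our goal is to find the optimal rate. We replace the right hand side of \eqref{eqHoelder} by the distribution function of an arbitrary probability measure $\mu$ on $(0,1]$ and show that the worst-case error is comparable to
\[ \left(\int\min\Big\{1,\frac{\eps^2}{\lambda^4}\Big\}\dd\mu(\lambda)\right)^{\frac12}\ \text{in general and to}\quad
\left(\int\min\Big\{1,\frac{\eps^2}{\lambda^3}\Big\}\dd\mu(\lambda)\right)^{\frac12}\ \text{for ground states.} \]

In Section~\ref{seSetting}, we recall how the error is controlled by approximate solutions of the equation $HX=P'\psi$, where $\psi$ is the transported eigenvector. In Section~\ref{seUpper}, we treat this as an ill-posed equation, regularise it with a heat flow, and obtain the upper bound. The main point is that the decay of the heat flow passes without loss to its derivatives in $s$. The lower bound is proved in Section~\ref{seLower}, with analytic and isospectral families.

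Finally, in Section~\ref{seConverse}, we characterise the convergence rates by the decay of $\mu$ at zero, in the manner of the converse results for regularisation methods in \cite{Neu97,AlbElbHooSch16}, and we give the counterexample to the exponent $\alpha/(2+\alpha)$.

\section{Spectral Tails and the Adiabatic Error}\label{seSetting}

We treat ground states and general eigenvalues together and distinguish them by an index $p\in\{1,2\}$.

\begin{definition}\label{deClass}
Let $\mu$ be a Borel probability measure on $(0,1]$, let $F(\lambda)=\mu((0,\lambda])$ for $\lambda>0$, and let $M\ge1$. We write $(H,P)\in\mathcal A_2(\mu,M)$ if, on some complex Hilbert space $\mathcal H$,
\begin{enumerate}
\item the operators $H(s)$, $s\in[0,1]$, are self-adjoint on a common domain $\mathcal D$, and $s\mapsto H(s)x$ is continuously differentiable for every $x\in\mathcal D$;
\item the operators $P(s)$ are orthogonal projections with $\ran P(s)\subset\ker H(s)$;
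\item the maps $P$ and $R=(H-\ii)^{-1}$ are of class $C^5$ in operator norm, and their derivatives up to order five are bounded by $M$;
\item for all $s\in[0,1]$ and $\lambda>0$, we have
\begin{equation}\label{eqTail}
\|\one_{[-\lambda,\lambda]}(H(s))P'(s)P(s)\|^2\le MF(\lambda).
\end{equation}
\end{enumerate}
We write $(H,P)\in\mathcal A_1(\mu,M)$ if, in addition, $H(s)\ge0$ for all $s$.
\end{definition}

\begin{remark}
The operators $H(s)$ may be unbounded, the rank of $P(s)$ may be infinite, and no regularity is required of $F$. The condition \eqref{eqHoelder} corresponds to $F(\lambda)=\min\{1,\lambda\}^\alpha$.
\end{remark}

\begin{notation}\label{noSetting}
For $p\in\{1,2\}$, we set
\[ \kappa=1+\frac p2\in\{\tfrac32,2\}\quad\text{and}\quad\nu=\frac{2\kappa}p=1+\frac2p\in\{3,2\}. \]
For a finite measure $\mu$ on $(0,1]$ and $\eps\in(0,1]$, we define
\begin{equation}\label{eqRate}
r_\mu(\eps)=\left(\int\min\{1,\eps^2\lambda^{-2\kappa}\}\dd\mu(\lambda)\right)^{\frac12}.
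\end{equation}

By Kato's theorem \cite{Kat53,SchGri14}, condition (i) in Definition~\ref{deClass} gives unitary operators $U_\eps(s)$ such that, for every $\phi_0\in\mathcal D$, the function $U_\eps(\cdot)\phi_0$ is the unique continuously differentiable, $\mathcal D$-valued solution of \eqref{eqSchr} with initial value $\phi_0$. The parallel transport $W$, defined by $W'=[P',P]W$ and $W(0)=1$, is unitary and satisfies $W(s)P(0)=P(s)W(s)$, see \cite{Kat50}. We consider the adiabatic error and the final transition amplitude,
\[ \mathcal E(\eps)=\sup_{s\in[0,1]}\|(U_\eps(s)-W(s))P(0)\|\quad\text{and}\quad\mathcal L(\eps)=\|(1-P(1))U_\eps(1)P(0)\|. \]
Clearly, $\mathcal L(\eps)\le\mathcal E(\eps)$. Inner products are linear in the second argument, and monotonicity is understood in the weak sense.
\end{notation}

The following lemma is the vector form of the commutator argument in \cite[Lemma~1]{AvrElg99}.

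\begin{lemma}\label{thParts}
Let $(H,P)\in\mathcal A_p(\mu,M)$, let $\psi_0\in\ran P(0)$, and put $\psi=W\psi_0$ and $v=\psi'=P'P\psi$. Suppose that $v=HX+Y$, where $X:[0,1]\to\mathcal H$ is continuously differentiable with values in $\mathcal D$ and $Y$ is continuous. Then,
\begin{equation}\label{eqParts}
\sup_{s\in[0,1]}\|U_\eps(s)\psi_0-\psi(s)\|\le\int_0^1\big(\|Y\|+2\eps\|X\|+3\eps\|X'\|\big)\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=U_\eps\phi_0$ for a unit vector $\phi_0\in\mathcal D$. From \eqref{eqSchr} and $H\psi=0$, we get
\[ \ip\phi\psi'=\ip\phi v=\ip\phi Y-\ii\eps\ip\phi X'+\ii\eps\ip\phi{X'}. \]
Integrating over $[0,s]$ and using $\sup\|X\|\le\int_0^1(\|X\|+\|X'\|)\dd s$, we see that $|\ip{\phi_0}{U_\eps(s)^*\psi(s)-\psi_0}|$ is at most the right hand side of \eqref{eqParts}. The claim follows since $\mathcal D$ is dense.
\end{proof}

\section{Convergence Rates for General Spectral Tails}\label{seUpper}

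We will construct $X$ from the heat flow of $H^p(1+H^p)^{-1}$, which is Showalter's regularisation method \cite{Sho67} applied at each $s$. The condition \eqref{eqTail} controls the size of this flow, but Lemma~\ref{thParts} also requires a derivative in $s$.

To estimate it, we first consider periodic families. Let $\T=\R/2\pi\mathbb Z$, with variable $\tau$ and derivative $\partial$. For $f:\T\to\mathcal H$, we use the Sobolev norms
\[ |f|_j^2=2\pi\sum_{n\in\mathbb Z}(1+n^2)^j\|\hat f(n)\|^2 \]
and the corresponding inner products $(\cdot,\cdot)_j$. For integers $j\ge0$, the norm $|f|_j$ is equivalent to $|f|_0+|\partial^jf|_0$. H\"older's inequality gives
\begin{equation}\label{eqInterpol}
|f|_j\le|f|_0^{1-j/4}|f|_4^{j/4}\quad\text{for}\quad0\le j\le4,\qquad|(f,g)_1|\le|f|_0|g|_2.
\end{equation}

The next lemma is an analogue of the passage from on-diagonal to moment and off-diagonal bounds for heat kernels \cite{Nas58,Gri97}. The frequency dual to $\tau$ takes the place of the space variable.

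\begin{lemma}\label{thMoments}
Let $B$ be a $C^4$ map from $\T$ to the bounded non-negative operators on $\mathcal H$, let $v\in C^4(\T;\mathcal H)$, and set $u(t)=\e^{-tB}v$. Let $\Omega:[0,\infty)\to(0,1]$ be a decreasing function with $\Omega(0)=1$ such that $(1+t)^{7/2}\Omega(t)$ is increasing, and assume that
\[ |u(t)|_0^2\le C_0\Omega(t)\quad\text{for all}\quad t\ge0. \]
Then, we have for all $t\ge0$ that
\begin{align}
|u(t)|_j^2&\le C(1+t)^j\Omega(t),&&0\le j\le4,\label{eqMoments}\\
\int_t^{2t+1}(\partial^ju,B\partial^ju)_0\dd t'&\le C(1+t)^j\Omega(t),&&0\le j\le2,\label{eqDissip}
\end{align}
where $C$ depends only on $C_0$ and on bounds for the $C^4$ norms of $B$ and $v$.
\end{lemma}

\begin{proof}
Multiplication by $B$ is bounded in the norm $|\cdot|_4$, so $u$ solves $\dot u=-Bu$ in the corresponding Sobolev space. For $1\le j\le4$, we have
\[ \partial^j(Bu)=B\partial^ju+j(\partial B)\partial^{j-1}u+\sum_{l=2}^j\binom jl(\partial^lB)\partial^{j-l}u. \]
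As $\partial B$ is self-adjoint, an integration by parts on $\T$ gives
\[ \re(\partial^ju,(\partial B)\partial^{j-1}u)_0=-\tfrac12(\partial^{j-1}u,(\partial^2B)\partial^{j-1}u)_0. \]
Therefore,
\begin{equation}\label{eqEnergy}
\frac12\frac{\mathrm d}{\mathrm dt}|\partial^ju|_0^2+(\partial^ju,B\partial^ju)_0\le C\big(|u|_{j-1}^2+|u|_j|u|_{j-2}\big).
\end{equation}
The last product is absent for $j=1$. For $j=0$, the left hand side of \eqref{eqEnergy} is zero.

We may assume that $v\ne0$, so that $y=|u|_0^2+|\partial^4u|_0^2$ is positive. From $B\ge0$, \eqref{eqEnergy} and \eqref{eqInterpol}, we obtain $\dot y\le C|u|_0^{1/2}y^{3/4}$. Hence,
\begin{align*}
y^{1/4}(t)&\le C+C\int_0^t\Omega^{1/4}(t')\dd t'\\
&\le C+C(1+t)^{7/8}\Omega^{1/4}(t)\int_0^t(1+t')^{-7/8}\dd t'\le C(1+t)\Omega^{1/4}(t),
\end{align*}
where we used $(1+t)^4\Omega(t)\ge1$ in the last step. This is \eqref{eqMoments} for $j=4$, and the other cases follow from \eqref{eqInterpol}.

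For $j=1,2$, the right hand side of \eqref{eqEnergy} is now at most $C(1+t)^{j-1}\Omega(t)$. Integrating \eqref{eqEnergy} over $[t,2t+1]$ for $j=0,1,2$ thus gives \eqref{eqDissip}.
\end{proof}

\begin{proposition}\label{thUpper}
For every $M\ge1$, there is a constant $C$ with the following property. For $p\in\{1,2\}$, every probability measure $\mu$ on $(0,1]$, and every $(H,P)\in\mathcal A_p(\mu,M)$, we have
\[ \mathcal E(\eps)\le Cr_\mu(\eps)\quad\text{for all}\quad\eps\in(0,1]. \]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $M$. We fix a unit vector $\psi_0\in\ran P(0)$ and take $v$ as in Lemma~\ref{thParts}. Then, $v$ is bounded in $C^4$.

\emph{Step 1: The regularised solution.} We set
\[ Q=H^{p-1}(1+H^p)^{-1}\quad\text{and}\quad B=HQ=H^p(1+H^p)^{-1}. \]
For $p=1$, we have $Q=R(1+(1+\ii)R)^{-1}$ and $B=1-Q$, and the inverse in this formula has norm at most one because $H\ge0$. For $p=2$, we have $Q=\frac12(R+R^*)$ and $B=1-R^*R$. In both cases, $Q$ and $B$ are bounded in $C^4$, the range of $Q$ lies in $\mathcal D$, and $B\ge0$.

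Let $u(t)=\e^{-tB}v$ and $t_n=2^n-1$. We choose the integer $m\ge0$ such that
\begin{equation}\label{eqChoice}
2^{m\nu}\le\eps^{-2}<2^{(m+1)\nu}
\end{equation}
and define
\[ X_n=\int_{t_n}^{t_{n+1}}Qu(t)\dd t,\qquad X=\sum_{n=0}^{m-1}X_n,\qquad Y=u(t_m). \]
Then, $HX=\int_0^{t_m}Bu\dd t=v-Y$, and Lemma~\ref{thParts} applies.

We regard all functions of $s$ as functions on $\T$ through the substitution $s=\frac12(1-\cos\tau)$. This preserves the bounds in $C^4$ and the inequality $B\ge0$. Since $\int_0^1\|X'\|\dd s=\int_0^\pi\|\partial X\|\dd\tau$ and $|\mathrm ds/\mathrm d\tau|\le\frac12$, the estimate \eqref{eqParts} gives
\begin{equation}\label{eqBalance}
\sup_{s\in[0,1]}\|U_\eps(s)\psi_0-\psi(s)\|\le C\big(|Y|_0+\eps|X|_1\big).
\end{equation}

\emph{Step 2: The residual.} By \eqref{eqTail} and the layer cake formula, every continuous, decreasing function $\chi:[0,\infty)\to[0,\infty)$ satisfies
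\[ \ip{v(s)}{\chi(|H(s)|)v(s)}\le M\int\chi\dd\mu. \]
We take $\chi(\lambda)=\exp(-2t\lambda^p/(1+\lambda^p))$, which is at most $\e^{1-(1+t)\lambda^p}$ on $(0,1]$. This yields
\[ |u(t)|_0^2\le C\Omega(t)\quad\text{with}\quad\Omega(t)=\int\min\big\{1,((1+t)\lambda^p)^{-7/2}\big\}\dd\mu(\lambda). \]
The function $\Omega$ fulfils the assumptions of Lemma~\ref{thMoments}. Moreover, $\nu<\frac72$, $p\nu=2\kappa$ and \eqref{eqChoice} imply that
\begin{equation}\label{eqY}
|Y|_0^2\le C\int\min\{1,2^{-m\nu}\lambda^{-2\kappa}\}\dd\mu(\lambda)\le Cr_\mu^2(\eps).
\end{equation}

\emph{Step 3: The dyadic pieces.} We claim that
\begin{equation}\label{eqPieces}
|X_n|_j\le C2^{n/p+nj/2}\Omega^{1/2}(t_n)\quad\text{for}\quad j=0,1,2.
\end{equation}
The interval $[t_n,t_{n+1}]=[t_n,2t_n+1]$ has length $2^n=1+t_n$. So for $p=1$, the claim follows directly from \eqref{eqMoments}. For $p=2$, we have $Q^2\le B$ and thus
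\[ |\partial^j(Qu)|_0\le(\partial^ju,B\partial^ju)_0^{1/2}+C|u|_{j-1}, \]
without the last term if $j=0$. We integrate over $[t_n,t_{n+1}]$. The first term contributes at most $C2^{n/2+nj/2}\Omega^{1/2}(t_n)$ by the Cauchy--Schwarz inequality and \eqref{eqDissip}. The second one has the same bound by \eqref{eqMoments}. This proves \eqref{eqPieces}.

\emph{Step 4: Summation.} With $b_n=2^{n\nu/2}\Omega^{1/2}(t_n)$, the estimate \eqref{eqPieces} reads $|X_n|_j\le C2^{n(j-1)/2}b_n$. So for $l\le n$, we get from \eqref{eqInterpol} that
\[ |(X_n,X_l)_1|\le|X_n|_0|X_l|_2\le C2^{-(n-l)/2}b_nb_l. \]
Summing over $n$ and $l$, we find $|X|_1^2\le C\sum_{n<m}b_n^2$. Since $0<\nu<\frac72$,
\[ \sum_{n<m}b_n^2=\int\sum_{n<m}2^{n\nu}\min\{1,(2^n\lambda^p)^{-7/2}\}\dd\mu(\lambda)\le C\int\min\{2^{m\nu},\lambda^{-2\kappa}\}\dd\mu(\lambda). \]
By \eqref{eqChoice}, this means that $\eps|X|_1\le Cr_\mu(\eps)$. Together with \eqref{eqY} and \eqref{eqBalance}, this finishes the proof.
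\end{proof}

\begin{remark}
The five derivatives serve to treat all measures $\mu$ at once. For ground states satisfying \eqref{eqHoelder} with $\alpha<1$, two derivatives of $R$ and $P$ suffice, as in \cite{AvrElg99,Teu01}. Indeed, we then have $|u(t)|_0^2\le C(1+t)^{-\alpha}$, and \eqref{eqEnergy} with $j=1$ gives $|u(t)|_1^2\le C(1+t)^{1-\alpha}$. For $X=\int_0^TQu\dd t$ and $Y=u(T)$ with $T\ge1$, the right hand side of \eqref{eqBalance} is at most $C(T^{-\alpha/2}+\eps T^{(3-\alpha)/2})$. The choice $T=\eps^{-2/3}$ gives the rate $\eps^{\alpha/3}$.
\end{remark}

\section{Optimality of the Convergence Rates}\label{seLower}

Our examples are of the form $\e^{\ii sG}h\e^{-\ii sG}$, up to a rotation in a plane. In the moving frame, the evolution is then governed by $h+\eps G$, and transitions occur if this operator has an approximate zero mode. The generator $G$ will be large, but it will act as a position operator for which $h$ only couples neighbouring sites. In this way, the derivatives of the family stay bounded.

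We start with a chain whose lowest mode has half of its mass at the first site.

\begin{lemma}\label{thChain}
Let $p\in\{1,2\}$, let $L\ge1$ be an integer, and set $\gamma=L^{-2/p}$. There exist self-adjoint operators $k$, $N$ and unit vectors $\zeta$, $e_0$ in a finite-dimensional Hilbert space such that
\begin{enumerate}
\item $\|k\|\le4$, $k\zeta=0$, $\|kf\|\ge\gamma\|f\|$ for all $f\perp\zeta$, and $k\ge0$ if $p=1$;
\item $0\le N\le L$, $Ne_0=0$, $\ip{e_0}\zeta=2^{-1/2}$, and $\ip\zeta{N\zeta}\ge\frac L4$;
\item $\e^{\ii sN}k\e^{-\ii sN}$ is a trigonometric polynomial in $s$ of degree at most one;
\item $\|kf+\gamma\ip{e_0}fe_0\|\ge\frac\gamma7\|f\|$ for all $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We index $\C^{L+1}$ by $0,\dots,L$ and $\C^L$ by $1,\dots,L$, and let $N$ act on both spaces as multiplication by the index. Let $A:\C^{L+1}\to\C^L$ be given by
\[ (Af)_1=f_1-L^{-1/2}f_0,\qquad(Af)_j=f_j-f_{j-1}\quad\text{for}\quad2\le j\le L. \]
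Then, $\|A\|\le2$, and the kernel of $A$ is spanned by $\zeta=2^{-1/2}(1,L^{-1/2},\dots,L^{-1/2})$. In particular, $A$ is onto. For $f\perp\zeta$, we have
\[ \|f\|^2\le\|f-\sqrt2f_0\zeta\|^2=\sum_{j=1}^L\Big|\sum_{l=1}^j(Af)_l\Big|^2\le L^2\|Af\|^2, \]
so all non-zero singular values of $A$ are at least $\frac1L$. We define
\[ k=A^*A\ \text{on}\ \C^{L+1}\quad\text{if}\ p=1,\qquad k=\begin{pmatrix}0&A^*\\A&0\end{pmatrix}\ \text{on}\ \C^{L+1}\oplus\C^L\quad\text{if}\ p=2, \]
and let $e_0$ be the basis vector of $\C^{L+1}$ with index zero. This gives (i), and also (ii), since $\ip\zeta{N\zeta}=\frac{L+1}4$. As $A$ is the sum of an operator which preserves the index and one which raises it by one, (iii) holds too.

For (iv), we write $f=a\zeta+f^\perp$ with $f^\perp\perp\zeta$ and put $g=kf+\gamma\ip{e_0}fe_0$. The inner product with $\zeta$ gives $\gamma|\ip{e_0}f|\le\sqrt2\|g\|$, and hence $\gamma\|f^\perp\|\le\|kf\|\le(1+\sqrt2)\|g\|$. Further, $|\ip{e_0}{f^\perp}|\le2^{-1/2}\|f^\perp\|$, so $|a|\le\sqrt2|\ip{e_0}f|+\|f^\perp\|$. Altogether, $\gamma\|f\|\le(4+2\sqrt2)\|g\|\le7\|g\|$.
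\end{proof}

\begin{definition}
A \emph{model} is a triple $(h,G,w)$ of two self-adjoint operators and a vector in a finite-dimensional Hilbert space with the following properties: $h$ is invertible, $\|h\|\le81$, $h\ge0$ if $p=1$, $Gw=0$, and $\e^{\ii sG}h\e^{-\ii sG}$ is a trigonometric polynomial of degree at most one.
\end{definition}

\begin{lemma}\label{thModel}
Let $\mu$ be a non-zero finite measure on $(0,1]$, let $\eps\in(0,\frac1{16}]$, and let $\omega>0$. There exist a model $(h,G,w)$ and a unit vector $\phi$ such that
\begin{equation}\label{eqModelTail}
\|w\|^2=\mu((0,1]),\qquad\|\one_{[-\lambda,\lambda]}(h)w\|^2\le\mu((0,\lambda])\quad\text{for all}\quad\lambda>0,
\end{equation}
and, with $c_0=\frac1{12800}$,
\begin{equation}\label{eqModelRes}
\|(h+\eps G)\phi\|\le\omega,\qquad\ip\phi w\ge c_0r_\mu(\eps).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A single scale.} We take $L$ and $\gamma$ as in Lemma~\ref{thChain} and assume that $\beta=\eps\gamma^{-\kappa}\le\frac1{16}$. Note that $\eps L=\beta\gamma$. On the direct sum of two copies of the space from that lemma, we define
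\[ w=(0,e_0),\qquad z=(\zeta,0),\qquad G(f,g)=(Ng,Nf),\qquad\tilde h=16(k\oplus k)+16\gamma\ip w\cdot w. \]
Then, $Gw=0$, $\|\eps G\|\le\beta\gamma$ and $\|\tilde h\|\le80$, and $\tilde h\ge0$ if $p=1$. On the two subspaces $\{(f,\pm f)\}$, the operators $k\oplus k$ and $G$ act as $k$ and $\pm N$, and the rank-one term commutes with $G$. So $\e^{\ii sG}\tilde h\e^{-\ii sG}$ is a trigonometric polynomial of degree at most one. By Lemma~\ref{thChain}~(i) and~(iv), we have
\begin{equation}\label{eqGap}
\tilde hz=0\quad\text{and}\quad\|\tilde hf\|\ge2\gamma\|f\|\quad\text{for all}\quad f\perp z.
\end{equation}

Since $\|(\tilde h+\eps G)z\|\le\beta\gamma$, the operator $\tilde h+\eps G$ has an eigenvalue $-\sigma$ with $|\sigma|\le\beta\gamma$. If $p=1$, we take the lowest eigenvalue. It lies in $[-\beta\gamma,0]$, because $\tilde h\ge0$ and $\ip z{Gz}=0$, so that $\sigma\ge0$ in this case.

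Let $\phi=az+\phi^\perp$ be a corresponding unit eigenvector, with $a\ge0$ and $\phi^\perp\perp z$. We have $\|\tilde h\phi\|\le2\beta\gamma$, so \eqref{eqGap} gives $\|\phi^\perp\|\le\beta$ and $a\ge0.99$. Taking the inner product of $(\tilde h+\eps G+\sigma)\phi=0$ with $(0,\zeta)$, we obtain
\[ 8\sqrt2\,\gamma\ip w\phi=-\eps\ip{(N\zeta,0)}\phi-\sigma\ip{(0,\zeta)}{\phi^\perp}. \]
The right hand side has modulus at least $\eps L(\frac a4-\beta)-\beta^2\gamma=\beta\gamma(\frac a4-2\beta)\ge0.12\,\beta\gamma$. Thus,
\begin{equation}\label{eqOverlap}
|\ip w\phi|\ge\frac\beta{100}.
\end{equation}

We pick $\sigma'\in(\sigma,\sigma+\omega]$ with $0<|\sigma'|\le\gamma$ and put $h=\tilde h+\sigma'$. Then, $(h,G,w)$ is a model and $\|(h+\eps G)\phi\|\le\omega$. By \eqref{eqGap} and $w\perp z$, the spectral measure of $w$ with respect to $h$ vanishes on $(-\gamma,\gamma)$.

\emph{Step 2: All scales.} Let $\gamma_n=2^{-2n/p}$ and $\beta_n=\eps\gamma_n^{-\kappa}=2^{n\nu}\eps$, and let $m\ge0$ be the largest integer with $\beta_m\le\frac1{16}$. For $0\le n\le m$, Step~1 with $L=2^n$ gives $(h_n,G_n,w_n)$ and $\phi_n$. We split $(0,1]$ into the intervals $I_n=(\gamma_{n+1},\gamma_n]$ for $n<m$ and $I_m=(0,\gamma_m]$, and define the model
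\[ h=\bigoplus_nh_n,\qquad G=\bigoplus_nG_n,\qquad w=\bigoplus_n\sqrt{\mu(I_n)}\,w_n. \]
It satisfies \eqref{eqModelTail}, since
\[ \|\one_{[-\lambda,\lambda]}(h)w\|^2\le\sum_{\gamma_n\le\lambda}\mu(I_n)\le\mu((0,\lambda]). \]

Let $\phi$ be the normalised orthogonal projection of $w$ onto the span of the vectors $\phi_n$. These lie in different summands, so $\|(h+\eps G)\phi\|\le\omega$. Moreover, $\ip\phi w>0$ and, by \eqref{eqOverlap},
\[ \ip\phi w^2=\sum_n\mu(I_n)|\ip{\phi_n}{w_n}|^2\ge10^{-4}\sum_n\mu(I_n)\beta_n^2. \]
Finally, $2^\nu\le8$ and $\beta_m>\frac1{128}$ imply that $\min\{1,\eps\lambda^{-\kappa}\}\le128\beta_n$ on $I_n$ for every $n\le m$. This proves \eqref{eqModelRes}.
\end{proof}

Next, we attach the eigenvector which is to be followed.

\begin{lemma}\label{thFrame}
Let $h$ and $G$ be self-adjoint operators on a Hilbert space $\mathcal K$, with $h$ bounded and injective and $s\mapsto\e^{\ii sG}h\e^{-\ii sG}$ smooth in norm. Let $w\in\ker G$ be a unit vector. We extend $h$ and $G$ by zero to $\mathcal H=\C\psi_0\oplus\mathcal K$, where $\|\psi_0\|=1$, and set
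\[ S=\ip{\psi_0}\cdot w+\ip w\cdot\psi_0,\qquad V(s)=\e^{\ii sS}\e^{\ii sG},\qquad H(s)=V(s)hV(s)^*. \]
Then, the kernel of $H(s)$ is spanned by $\psi(s)=\cos(s)\psi_0+\ii\sin(s)w$. If $P(s)$ is the projection onto it, the spectral measure of $P'(s)\psi(s)$ with respect to $H(s)$ equals that of $w$ with respect to $h$. Moreover, every unit vector $\phi\in\mathcal K$ in the domain of $G$ satisfies
\begin{equation}\label{eqLeak}
\mathcal L(\eps)\ge\tfrac56|\ip\phi w|-\eps^{-1}\|(h+\eps G)\phi\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi_0,w\in\ker G$, we have $V(s)=\e^{\ii s(G+S)}$ and $V(s)\psi_0=\psi(s)$. As $\psi'\perp\psi$, we get $P'\psi=\psi'=\ii Vw$. This proves the first two assertions.

Differentiation shows that $U_\eps(s)\psi_0=V(s)\Psi(s)$, where $\Psi(s)=\e^{-\ii sK}\psi_0$ and $K=\eps^{-1}h+G+S$. Therefore, $\mathcal L(\eps)\ge|\ip\phi{\Psi(1)}|$. From $\|K\psi_0\|=\|w\|=1$ and the spectral theorem, we obtain $\re\ip{\psi_0}{\Psi(s)}\ge1-\frac{s^2}2$. Now, \eqref{eqLeak} follows from
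\[ \ip\phi{\Psi(1)}=-\ii\int_0^1\ip{K\phi}{\Psi(s)}\dd s\quad\text{and}\quad K\phi=\ip w\phi\psi_0+\eps^{-1}(h+\eps G)\phi.\qedhere \]
\end{proof}

\begin{proposition}\label{thLower}
There are absolute constants $M_0\ge1$ and $c>0$ such that the following holds for $p\in\{1,2\}$ and every probability measure $\mu$ on $(0,1]$.
\begin{enumerate}
\item For every $\eps\in(0,\frac1{16}]$, there is a pair $(H,P)\in\mathcal A_p(\mu,M_0)$ on a finite-dimensional space with
\[ \mathcal L(\eps)\ge cr_\mu(\eps). \]
\item Assume that $\int\lambda^{-2\kappa}\dd\mu(\lambda)=\infty$. Then, every sequence in $(0,1]$ tending to zero has a subsequence $(\eps_j)$ for which a single pair $(H,P)\in\mathcal A_p(\mu,M_0)$ satisfies
\[ \mathcal L(\eps_j)\ge cr_\mu(\eps_j)\quad\text{for all}\quad j. \]
For a unit vector $\psi(s)\in\ran P(s)$, the spectral measure of $P'(s)\psi(s)$ with respect to $H(s)$ is absolutely continuous, with density at most $2F(|x|)/|x|$.
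\end{enumerate}
In both cases, $H$ is bounded, isospectral and real analytic on $\R$, and $P(s)$ is the rank-one projection onto $\ker H(s)$.
\end{proposition}

\begin{proof}
(i) We apply Lemma~\ref{thModel} with $\omega=\frac13\eps c_0r_\mu(\eps)$, and then Lemma~\ref{thFrame}. The families $H$ and $P$ are trigonometric polynomials of degree at most three, with norms at most $81$. So the derivatives of $P$ and $R$ up to order five are bounded by an absolute constant. The condition \eqref{eqTail} follows from \eqref{eqModelTail}, and \eqref{eqLeak} gives $\mathcal L(\eps)\ge\frac12c_0r_\mu(\eps)$.

(ii) By monotone convergence, $r_\mu(\eps)/\eps\to\infty$ as $\eps\to0$. Starting from $\lambda_1=1$, we can therefore choose inductively first a further term $\eps_j\le\frac1{16}$ of the given sequence, and then $\lambda_{j+1}\in(0,\lambda_j/2)$, such that
\[ \eps_j^2\lambda_j^{-2\kappa}\le\tfrac14r_\mu^2(\eps_j)\quad\text{and}\quad F(\lambda_{j+1})\le\tfrac14r_\mu^2(\eps_j). \]
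The restrictions $\mu_j$ of $\mu$ to $(\lambda_{j+1},\lambda_j]$ then satisfy $\sum_j\mu_j=\mu$ and $r_{\mu_j}^2(\eps_j)\ge\frac12r_\mu^2(\eps_j)$.

Let $(h_j,G_j,w_j)$ and $\phi_j$ be given by Lemma~\ref{thModel} for $\mu_j$, $\eps_j$ and $\omega_j=\frac16\eps_jc_0r_{\mu_j}(\eps_j)$. Let $(h,G,w)$ be the direct sum of these models, acting on a space $\mathcal K$. Then, $\|w\|=1$. The spectral measure $\varrho$ of $w$ with respect to $h$ is purely atomic, and $\varrho([-\lambda,\lambda])\le F(\lambda)$ for all $\lambda>0$.

To obtain a continuous spectrum, we pass to $L^2([1,2];\mathcal K)$ with the variable $\theta$. We put $\hat h=\theta h$ and $\hat G=\theta G$, and regard $w$ and $\phi_j$ as constant functions. The operator $\hat h$ is injective, and non-negative if $p=1$. We have
\[ \e^{\ii s\hat G}\hat h\e^{-\ii s\hat G}=\theta\big(T_0+\e^{\ii s\theta}T_1+\e^{-\ii s\theta}T_1^*\big) \]
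with operators $T_0$, $T_1$ of norm at most $81$. So this family is analytic, with absolute bounds on its first five derivatives.

An atom of $\varrho$ at $E$ is spread uniformly over the interval between $E$ and $2E$. Hence, the spectral measure of $w$ with respect to $\hat h$ still gives $[-\lambda,\lambda]$ a mass of at most $F(\lambda)$, and it has the density
\[ \sum_{E:\;1\le x/E\le2}\frac{\varrho(\{E\})}{|E|}\le\frac{2F(|x|)}{|x|}. \]
Thus, Lemma~\ref{thFrame}, applied to $(\hat h,\hat G,w)$, yields a pair in $\mathcal A_p(\mu,M_0)$ for an absolute constant $M_0$. Since $\|(\hat h+\eps_j\hat G)\phi_j\|\le2\omega_j$, we get from \eqref{eqLeak} that
\[ \mathcal L(\eps_j)\ge\tfrac12c_0r_{\mu_j}(\eps_j)\ge\tfrac13c_0r_\mu(\eps_j).\qedhere \]
\end{proof}

Propositions~\ref{thUpper} and~\ref{thLower} together determine the worst-case error.

\begin{corollary}\label{thMinimax}
For $M\ge M_0$, $p\in\{1,2\}$, every probability measure $\mu$ on $(0,1]$, and all $\eps\in(0,\frac1{16}]$, we have
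\[ cr_\mu(\eps)\le\sup_{\mathcal A_p(\mu,M)}\mathcal L(\eps)\le\sup_{\mathcal A_p(\mu,M)}\mathcal E(\eps)\le Cr_\mu(\eps), \]
where $c>0$ is absolute and $C$ depends only on $M$.
\end{corollary}

\section{Relation to H\"older and Logarithmic Conditions}\label{seConverse}

The integral \eqref{eqRate} has the form of the error of a spectral regularisation method. For such integrals, a rate below saturation is equivalent to a decay of the distribution function. This was shown in \cite{Neu97} for powers and in \cite[Section~2]{AlbElbHooSch16} for general rates. Here, the argument reduces to the identity
\begin{equation}\label{eqFubini}
r_\mu^2(\eps)=2\kappa\eps^2\int_{\eps^{1/\kappa}}^\infty\frac{F(\lambda)}{\lambda^{2\kappa+1}}\dd\lambda,
\end{equation}
which follows from Fubini's theorem.

\begin{corollary}\label{thConverse}
Let $M\ge M_0$, and let $\varphi:(0,1]\to(0,\infty)$ be an increasing function such that $\eps^{-\vartheta}\varphi(\eps)$ is decreasing for some $\vartheta\in(0,1)$. Then, these two statements are equivalent:
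\begin{enumerate}
\item Every pair in $\mathcal A_p(\mu,M)$ satisfies $\mathcal E(\eps)=\Ord(\varphi(\eps))$ as $\eps\to0$.
\item We have $F(\lambda)=\Ord(\varphi^2(\lambda^\kappa))$ as $\lambda\to0$.
\end{enumerate}
Moreover, every pair in $\mathcal A_p(\mu,M)$ satisfies $\mathcal E(\eps)=\Ord(\eps)$ if and only if $\int\lambda^{-2\kappa}\dd\mu(\lambda)<\infty$.
\end{corollary}

\begin{proof}
If (ii) holds, then $F(\lambda)\le C\varphi^2(\eps)(\lambda^\kappa/\eps)^{2\vartheta}$ for all $\lambda\ge\eps^{1/\kappa}$. So \eqref{eqFubini} gives $r_\mu(\eps)=\Ord(\varphi(\eps))$, and (i) follows from Proposition~\ref{thUpper}.

If (ii) fails, then $r_\mu/\varphi$ tends to infinity along some sequence tending to zero, because $r_\mu^2(\eps)\ge F(\eps^{1/\kappa})$. Since $\varphi(\eps)\ge\varphi(1)\eps$, the quotient $r_\mu(\eps)/\eps$ is unbounded as well, so $\int\lambda^{-2\kappa}\dd\mu=\infty$. Proposition~\ref{thLower}~(ii) now gives a pair which violates (i).

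The last assertion follows from the same two propositions, as $r_\mu^2(\eps)/\eps^2$ increases to $\int\lambda^{-2\kappa}\dd\mu$ when $\eps\to0$.
\end{proof}

\begin{example}\label{exRates}
\begin{enumerate}
\item Let $F(\lambda)=\lambda^\alpha$ on $(0,1]$. Evaluating \eqref{eqFubini}, we find the following optimal rates under the condition \eqref{eqHoelder}:
\[
\text{in general:}\ \begin{cases}\eps^{\alpha/4},&\alpha<4,\\ \eps|\log\eps|^{1/2},&\alpha=4,\\ \eps,&\alpha>4,\end{cases}
\qquad
\text{for ground states:}\ \begin{cases}\eps^{\alpha/3},&\alpha<3,\\ \eps|\log\eps|^{1/2},&\alpha=3,\\ \eps,&\alpha>3.\end{cases}
\]
For $\alpha\le2\kappa$, the rate is attained along a sequence by a single analytic family.

\item Let $F(\lambda)=(1+|\log\lambda|)^{-2b}$ on $(0,1]$ for some $b>0$. From
\[ F(\eps^{1/\kappa})\le r_\mu^2(\eps)\le F(\eps^{1/(2\kappa)})+\eps, \]
we see that the optimal rate is $|\log\eps|^{-b}$ in both classes.
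\end{enumerate}
\end{example}

The hypothesis of \cite[Corollary~1]{AvrElg99} is stronger than \eqref{eqHoelder}, since it bounds the spectral measure on all intervals. This does not improve the rate.

\begin{example}\label{exAE}
Let $0<\alpha\le1$ and $F(\lambda)=\min\{1,\lambda\}^\alpha$, and take the pair from Proposition~\ref{thLower}~(ii). The spectral measure of $P'(s)\psi(s)$ has density at most $2|x|^{\alpha-1}$. So every interval $\Delta$ has mass at most $C|\Delta|^\alpha$, uniformly in $s$. Nevertheless,
\[ \mathcal L(\eps_j)\ge c\eps_j^{\alpha/4}\quad\text{if}\ p=2,\qquad\mathcal L(\eps_j)\ge c\eps_j^{\alpha/3}\quad\text{if}\ p=1. \]
The first bound contradicts the rate $\eps^{\alpha/(2+\alpha)}$ for all $\alpha\le1$. The second one contradicts it even for ground states if $\alpha<1$.

In \cite{AvrElg99}, the derivative of the Hamiltonian is supported in $[0,1]$. To arrange this, we replace $H(s)$ by $H(\xi(s))$, where $\xi$ is smooth on $\R$, $\xi'$ is supported in $[0,1]$, and $\xi(s)=2s-\frac12$ on $[\frac14,\frac34]$. The H\"older condition is preserved. For $\eps=\eps_j/2$, the new evolution from $s=\frac14$ to $s=\frac34$ is $U_{\eps_j}(1)$.

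Let $d(s)$ be the distance from the eigenspace of the normalised solution which starts in it at $s=0$. Splitting the solution at $s=\frac14$ into its components in and orthogonal to the eigenspace, we get
\[ d(\tfrac34)\ge\sqrt{1-d^2(\tfrac14)}\;\mathcal L(\eps_j)-d(\tfrac14)\ge\mathcal L(\eps_j)-2d(\tfrac14). \]
Hence, $\sup_sd(s)\ge\frac13\mathcal L(\eps_j)$, and the contradiction remains. The qualitative adiabatic theorem of \cite{AvrElg99} is, of course, not affected.
\end{example}

\section*{Conclusion}

For smooth families, we have found the worst-case error in the adiabatic theorem without a gap condition for every bound on the spectral tail. The error is governed by the spectral weight at distance $\eps^{1/2}$ from a general eigenvalue and at distance $\eps^{2/3}$ from a ground state, together with a weighted contribution of the higher energies. The rate $\eps$ of the gapped case is guaranteed exactly when the bounding measure has a finite inverse moment of order four or three, respectively. The lower bounds hold for analytic, isospectral families, so that additional smoothness does not improve these rates. Particular models may still converge faster than the worst member of their class.

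\end{document}
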